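\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{{\bf CP}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\A}{\mathcal A}
\newcommand{\bA}{\overline{\mathcal A}}
\newcommand{\cm}{\mathcal C}
\newcommand{\he}{\lfloor e/2\rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Knot groups of symplectic surfaces]{Knot groups of symplectic surfaces in a fixed $4$-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be any closed simply-connected symplectic $4$-manifold with $K\cdot[\omega]>0$. We show that a finitely presented group $G$ normally generated by an element of finite order is the fundamental group of the complement of a symplectic surface in $X$, provided that $H_2(G)$ has fewer than $\min(b^+,b^-)$ generators. The surfaces have positive self-intersection, which for a complex curve would force the group to be cyclic. The same construction gives, in every closed integral symplectic $4$-manifold with $K\cdot[\omega]>0$, connected symplectic hyperplane sections whose complements are not Weinstein.
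\end{abstract}
\maketitle

\section{Introduction}
This paper is about the knot groups $\pi_1(X-\Sigma)$ of connected symplectic surfaces $\Sigma$ in a closed symplectic $4$-manifold $(X,\omega)$. Kim and Ruberman~\cite[Theorem 3.1]{kim-ruberman} proved that a finitely presented group with finite abelianization and one normal generator is the knot group of a symplectic torus in \emph{some} simply-connected symplectic manifold. That manifold is assembled by fiber sums from a presentation of the group. We ask which groups occur when the manifold and its symplectic form are given in advance.

There are reasons to expect very few. A smooth complex curve of positive self-intersection in a simply-connected projective surface has cyclic knot group, by Nori's extension~\cite{nori} of a theorem of Zariski. The same holds for the symplectic surfaces constructed by Donaldson~\cite{donaldson}. In $\CP^2$ every symplectic surface is isotopic to a complex curve, according to recent preprints of Gu and of Li, Li and Sun (see~\cite{li-li-sun}). The known constructions of knotted symplectic surfaces~\cite{fs:symplectic,smith,ppv,kim-ruberman} start from symplectic surfaces of square zero, and so take place in special manifolds. For the knot groups of smooth surfaces of non-zero square, see~\cite{hughes-ruberman}.

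We show that this expectation fails as soon as the canonical class satisfies $K\cdot[\omega]>0$. Our main result, Theorem~\ref{main}, is the following. \emph{If $X$ is simply-connected and $K\cdot[\omega]>0$, then every finitely presented group $G$ that is normally generated by an element of finite order, and for which $H_2(G)$ has fewer than $\min(b^+(X),b^-(X))$ generators, is the knot group of a symplectic surface in $(X,\omega)$.} The inequality $K\cdot[\omega]>0$ is automatic unless $X$ is rational or $K=0$, and some bound on $H_2(G)$ is needed even for smooth surfaces. For example, the quintic surface contains symplectic surfaces realizing every finite simple group, and one whose knot group contains every finitely presented group.

The surfaces can also be chosen dual to multiples of $[\omega]$, at the price of a central extension. This produces connected symplectic hyperplane sections with non-Weinstein complement in every integral symplectic $4$-manifold with $K\cdot[\omega]>0$ (Theorem~\ref{hyperplane}). Disconnected examples in the $4$-torus are due to Auroux; see~\cite{giroux}. The sign of $K\cdot[\omega]$ matters: when it is negative and $X$ is simply-connected, the knot group of a hyperplane section has only cyclic finite quotients (Proposition~\ref{rigid}).

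Most of the construction takes place near a Donaldson surface $F$ of genus $g$ and square $e$. A surface braided over $F$ with knot group mapping onto $G$ amounts to an expression for the $e$-th power of the full twist as a product of positive half twists and $g$ commutators, all preserving a coloring by $G$. The difficulty is that $g=e/2+K\cdot F/2+1$ is barely larger than $e/2$. We show that $\he+10$ commutators suffice, whatever the group.

\section{Colored braids}\label{braidsec}
Throughout, $G$ is a finitely presented group, $d\ge2$, and $\mu\in G$ satisfies
\begin{equation}\tag{$T_d$}\label{Td}
\mu^d=1\quad\text{and}\quad \mu\ \text{normally generates}\ G.
\end{equation}
Let $Q$ be the conjugacy class of $\mu$, and set
\begin{equation}\label{wirtinger}
\pi=\la\, x_g,\ g\in Q\mid x_gx_hx_g^{-1}=x_{ghg^{-1}}\,\ra .
\end{equation}
The kernel $Z$ of $\pi\to G$ is central, and we write it additively. It contains $\zeta=x_\mu^d$, which equals $x_g^d$ for every $g\in Q$. The exact sequence $H_2(G)\to Z\to H_1(\pi)=\Z$ shows that $Z$ needs at most one more generator than $H_2(G)$. In particular $\pi$ is finitely presented.

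There is a finite set $Q_0\subset Q$, containing $\mu$, such that the generators and relations of~\eqref{wirtinger} involving only $Q_0$ already present $\pi$. To find it, take a finite presentation on generators $x_g$, $g\in Q_1$, with $\mu\in Q_1$. Its relations follow from finitely many of those in~\eqref{wirtinger}. Write each element of $Q$ occurring in these as an iterated conjugate of $\mu$ by elements of $Q_1^{\pm1}$, and adjoin it to $Q_1$ along with the intermediate conjugates.

\subsection{Tuples and the Hurwitz action}
A \emph{tuple} is an element $c=(g_1,\ldots,g_n)$ of $Q^n$. Its length is $|c|=n$, and its product is $[c]=x_{g_1}\cdots x_{g_n}\in\pi$. We call $c$ \emph{neutral} if $[c]\in Z$. We regard a tuple as a \emph{coloring} of the $n$-punctured disk, that is, a homomorphism from its fundamental group to $G$. The braid group acts by
$$
\sigma_i(\ldots,g_i,g_{i+1},\ldots)=(\ldots,g_ig_{i+1}g_i^{-1},g_i,\ldots),
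$$
preserving products. We write $c\sim c'$ for tuples in the same orbit, and $H(c)$ for the stabilizer of $c$. If $\theta c=c'$, conjugation by $\theta$ \emph{transports} $H(c)$ to $H(c')$. A \emph{half twist} is a conjugate of $\sigma_1$, so it is always positive. The full twist on the strands of $c$ is denoted $t_c$.

Concatenation is written $(c,c')$, and $c^k$ means $k$ copies of $c$. If a tuple is a concatenation of neutral tuples, we call these \emph{clusters} and picture them in disjoint small disks, outside of which the coloring is trivial. A \emph{cabled} braid, obtained by moving these disks around, simply permutes the clusters and carries along any braids inside them.

A \emph{block} is a constant tuple of length $d$, and $W_N$ is the constant tuple $(\mu,\ldots,\mu)$ of length $N$, always a multiple of $d$. Fix a concatenation $D$ of blocks with entries in $Q_0$, ending in $\mu$, such that each ordered pair of distinct elements of $Q_0$ occurs as a pair of consecutive entries. The next lemma is a version of an argument of Conway and Parker; see the appendix of~\cite{fried-volklein}.

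\begin{lemma}\label{hurwitz}
\begin{enumerate}
\item If $Y$ is neutral, then $(c,Y)\sim(Y,c)$ for every $c$.
\item If $Y$ is a concatenation of blocks, then $(D,Y)\sim(D,W_{|Y|})$.
\item If $[c]=[c']$, then $(c,D^k)\sim(c',D^k)$ for large $k$.
\item If $y\in\pi$, then $y\zeta^k$ is the product of a tuple for all large $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Moving an entry across $Y$ conjugates it by the product of $Y$ in $G$, which gives (1). Hence $(h,Y)\sim(hYh^{-1},h)\sim(h,hYh^{-1})$ for neutral $Y$. In the presence of $D$, a block can therefore be conjugated by any entry of $D$, and so by any element of $G$. This proves (2).

The orbits of tuples form a monoid with presentation~\eqref{wirtinger}, in which blocks are central. Inverting $D$ inverts its blocks, hence their entries, hence all the generators. The resulting localization is therefore $\pi$, which proves (3). Finally, (4) follows from $x_g^{-1}\zeta=x_g^{d-1}$.
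\end{proof}

Let $\xi=(\xi_1,\ldots,\xi_n)$ be the standard basis of the free group. Call a set of half twists $\sigma\in H(c)$ \emph{sufficient} if $\xi_i\mapsto x_{g_i}$ induces an isomorphism from $\la\xi_1,\ldots,\xi_n\mid\sigma\xi=\xi\ra$ to $\pi$. Any larger set of half twists in $H(c)$ is then sufficient as well.

\begin{lemma}\label{sufficient}
If $g_i=g_j$ with $i<j$, then some half twist in $H(c)$, supported on strands $i,\ldots,j$, imposes the relation $\xi_i=\xi_j$. For every $k\geq 1$, the group $H(D^k)$ contains a finite sufficient set of half twists.
\end{lemma}
\begin{proof}
Move the $i$-th entry to the right, unchanged, until it is next to the $j$-th, and take the half twist between them. In $D^k$ we can thus identify all generators of the same color. If $g\ne h$ and $ghg^{-1}$ all lie in $Q_0$, apply $\sigma_i$ at a place where $g,h$ are consecutive, and identify the new entry $ghg^{-1}$ with another entry of that color. This imposes the corresponding relation of~\eqref{wirtinger}.
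\end{proof}

\subsection{The homology class of a colored braid}
Let $\A$ be the direct limit of the abelianizations of the groups $H(D)\subset H(D^2)\subset\cdots$. For any tuple $c$, Lemma~\ref{hurwitz}(3,4) provides a tuple $R$ and a braid $\theta$ with $\theta(c,R)=D^k$. For $\beta\in H(c)$, let $\la\beta\ra\in\A$ be the class of $\theta\beta\theta^{-1}$.

This does not depend on the choices. Given a second choice $R',\theta'$, append copies of $D$ to arrange that $k$ is the same and that $R'=\eta R$ for a braid $\eta$ on the strands of $R$. Then $\theta'\eta\theta^{-1}\in H(D^k)$ conjugates one transported copy of $\beta$ to the other. So $\beta\mapsto\la\beta\ra$ is a homomorphism, invariant under transport and under adding entries to either end of $c$.

All half twists in all the groups $H(c)$ have the same class. Indeed, each comes from $\sigma_1\in H(g,g)$ for some $g\in Q$, and passing an entry $h$ across the pair $(g,g)$ replaces $g$ by $hgh^{-1}$. Let $\bA$ be the quotient of $\A$ by this class. For neutral $Y,Y'$, write
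$$
A(Y,Y')=t_{(Y,Y')}\,t_Y^{-1}t_{Y'}^{-1}
$$
for the cabled braid in which one cluster encircles the other.

\begin{lemma}\label{quadratic}
There are a function $\tau:Z\to\bA$ and a symmetric bilinear form $\lambda:Z\times Z\to\bA$ such that $\la t_Y\ra=\tau([Y])$ and $\la A(Y,Y')\ra=\lambda([Y],[Y'])$ in $\bA$. They satisfy
$$
\tau(y+y')=\tau(y)+\tau(y')+\lambda(y,y'),\qquad\lambda(y,y)=2\tau(y),\qquad\tau(\zeta)=0 .
$$
In particular $\tau(ky)=k^2\tau(y)$.
\end{lemma}
\begin{proof}
The class of $A(Y,Y')$ is symmetric, is additive under concatenation, and depends only on the orbits of $Y$ and $Y'$. By Lemma~\ref{hurwitz}(3) it depends only on their products, and by (4) it extends to a bilinear form on $Z$. The definition of $A(Y,Y')$ then shows in the same way that $\la t_Y\ra$ depends only on $[Y]$, and extends to a function $\tau$ obeying the first formula. The full twist on a block is a product of half twists fixing it, so $\tau(\zeta)=0$.

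For the second formula, color the complement of points $a_1,\ldots,a_r$ of the unit disk by $Y$, and pull this coloring back by $(u,v)\mapsto u-v^2$. We obtain a coloring of the complement of the disjoint parabolas $v^2=u-a_j$ in $\mathbb C^2$. Over a large circle in the $u$-plane, their points form two clusters near $\pm\sqrt u$, each colored by $Y$. The monodromy $S$ around this circle is a product of $r$ half twists in $H(Y,Y)$, one for each branch point. Since $v=\sqrt u-a_j/(2\sqrt u)+\cdots$, in two circuits the clusters go once around each other while each makes one negative turn about its center. Thus $S^2$ is $A(Y,Y)$ times the inverse of the full twist on each cluster, and $\lambda([Y],[Y])=2\tau([Y])$. The difference $\lambda(y,y)-2\tau(y)$ is additive in $y$, so it vanishes on $Z$.
\end{proof}

If $Y$ and $R$ are neutral and $\beta\in H(Y)$, we call any braid $J\in H(c)$ transported from $A(Y,R)\,t_Y^2\,\beta\in H(Y,R)$ a \emph{$(Y,\beta)$-pole}. The name is explained in Section~\ref{surfacesec}. By Lemma~\ref{quadratic},
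\begin{equation}\label{poleclass}
\la J\ra=\lambda([Y],[c])+\la\beta\ra\quad\text{in }\bA .
\end{equation}

\section{Powers of the full twist}\label{twistsec}
Given $c$, write $H=H(c)$. Let $P\subset H$ be the set of products of half twists lying in $H$, and let $\cm_k$ be the set of products of at most $k$ commutators in $H$. Both sets are invariant under conjugation, so they can be moved freely within a product. Replacing one factor of a product by a conjugate costs one commutator. We need two further standard facts.

The first (compare~\cite{bavard}) is that
\begin{equation}\label{power}
(xy)^e\in\cm_{\he}\,x^ey^e .
\end{equation}
Indeed $\alpha\beta\gamma(\gamma\beta\alpha)^{-1}=[\alpha\beta,\gamma\alpha^{-1}]$. Taking $(\alpha,\beta,\gamma)=(y^k,xy,x)$ changes $x^ky^k(xy)^2$ into $x^{k+2}y^{k+2}$ at the cost of one commutator.

The second is the displacement trick of Burago, Ivanov and Polterovich~\cite{bip}. Suppose that $f=f_1\cdots f_M$ is a product of commutators in a subgroup $L$, and that the subgroups $T^iLT^{-i}$, $0\le i\le M$, commute with one another. Then $f\in\cm_2$. For if $\psi=\prod_{i<M}T^i(f_{i+1}\cdots f_M)T^{-i}$, then $f=[\psi,T]\prod_{i\geq1}T^if_iT^{-i}$, and the last product is a single commutator.

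\subsection{Rotating the clusters}
The next lemma is the main step. Baykur, Korkmaz and Monden~\cite{bkm} used the lantern relation to write the $e$-th power of a boundary Dehn twist with about $e/2$ commutators. We likewise reduce the twist to three factors. They come from dissolving and recreating clusters around a circle, in imitation of Thompson's group $T$ and its braided relative~\cite{funar-kapoudjian}.

\begin{lemma}\label{rotation}
Let $c=(D^8,b)$ with $b=W_N$, and let $e\ge1$. There is a braid $f\in H(D^7)$, independent of $N$, such that
$(t_ct_b^{-1})^e\in P\,\cm_{\he+3}\,f$.
\end{lemma}
\begin{proof}
Put $b$ at the center of the disk, and the eight copies of $D$ at equally spaced positions on a circle around it, numbered counterclockwise by $\Z/8$. Let $\rho\in H$ rotate an annulus containing them through one position. Then $\rho^8=t_ct_b^{-1}$, and this commutes with all braids supported in the annulus. For an interval $I$ of positions, let $B_I$ be the group of braids supported in the corresponding sector of the annulus. We have $\rho B_I\rho^{-1}=B_{I+1}$, and we identify $H\cap B_{[1,7]}$ with $H(D^7)$.

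Define three cabled braids. In each, the clusters at positions $1,\ldots,4$ step in to a smaller circle, travel along it together, and step out again, while the other four stay on the outer circle. The number of positions traveled is as follows.
$$
\begin{array}{c|ccc}
\text{starting position}&0&1,2,3,4&5,6,7\\ \hline
\alpha&4&-1&0\\
\beta&0&3&-4\\
\gamma&0&8&0
\end{array}
$$
Then $\alpha\in B_{[0,4]}$ and $\beta\in B_{[1,7]}$. A motion of this kind is determined up to isotopy by the distances traveled, so $\beta=\rho^{-4}\alpha\gamma$.

By Lemma~\ref{hurwitz}(1,2) there is $\varphi\in B_{[1,5]}$ that changes the clusters at $1,\ldots,4$ into copies of $W_{|D|}$, leaving $D$ at $5$. After $\alpha$, these copies occupy positions $0,\ldots,3$. There is similarly $\psi\in B_{[-1,3]}$ that changes them back into copies of $D$, using the copy of $D$ at $-1$. Put
$$
h=\psi\alpha\varphi\in B_{[-1,5]},\qquad k=(\rho^{-4}\psi\rho^4)\beta\varphi\in B_{[1,7]},\qquad p=\varphi^{-1}\gamma\varphi .
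$$
By construction $h\in H$. In the coloring $\varphi c$, the four moving clusters and $b$ lie in a disk all of whose strands have color $\mu$. The braid $\gamma$ is the full twist on this disk times $t_b^{-1}$, which is a positive braid. So $p\in P$. The identity $\beta=\rho^{-4}\alpha\gamma$ gives $h=\rho^4kp^{-1}$, and in particular $k\in H$.

It follows that $h\cdot\rho^{-4}h\rho^4=\rho^4(kp^{-1})^2\rho^4$, and hence that
$$
\rho^8\in P\,x_1x_2x_3,\qquad x_1=h,\quad x_2=\rho^{-4}h\rho^4,\quad x_3=\rho^{-4}k^{-2}\rho^4 .
$$
Since $\rho^8$ commutes with $x_3$, we have $\rho^{8e}x_3^{-e}\in P\,(x_1x_2)^e$. By~\eqref{power}, $\rho^{8e}\in P\,\cm_{\he}\,x_1^ex_2^ex_3^e$. Each $x_i$ is conjugate by a power of $\rho$ to an element of $H(D^7)$ that does not depend on $N$. Making these three replacements proves the lemma.
\end{proof}

The next lemma deals with poles. We write $A_{ij}$ for the cabled version of the standard pure braid generator
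$\sigma_{j-1}\cdots\sigma_{i+1}\sigma_i^2\sigma_{i+1}^{-1}\cdots\sigma_{j-1}^{-1}$, and say that it \emph{links} the $i$-th and $j$-th clusters.

\begin{lemma}\label{link}
Let $U,Y$ be neutral, with $(U,Y)\sim(U,W_{|Y|})$, and let $c=(U,Y,U,b)$ with $b=W_N$. Then the braid $A_{24}$ linking $Y$ and $b$ lies in $P\,\cm_1$.
\end{lemma}
\begin{proof}
Let $c'=(U,W_{|Y|},U,b)$. Choose braids $\theta_1,\theta_2$ carrying $c$ to $c'$, with $\theta_1$ supported on the second and third clusters and $\theta_2$ on the first and second. Then $\theta_1$ commutes with $A_{24}A_{34}$, and $\theta_2$ commutes with $A_{34}$. With $h=\theta_1^{-1}\theta_2\in H$, we get
$$
A_{24}A_{34}=(\theta_1^{-1}A_{24}\theta_1)\,(hA_{34}h^{-1}).
$$
In $c'$ the braid $A_{24}$ links two clusters of color $\mu$, so it is a product of half twists in $H(c')$. Hence the first factor lies in $P$, and $A_{24}\in P\,[h,A_{34}]$.
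\end{proof}

\subsection{The factorization}
\begin{proposition}\label{factor}
Let $e\ge1$. Let $Y_1,\ldots,Y_w$ be neutral tuples and $\beta_i\in H(Y_i)$, with $\sum[Y_i]\in\Z\zeta$ and $\sum\la\beta_i\ra=0$ in $\bA$. For all large $m$ there are a tuple $c$ with $[c]=m\zeta$ and $(Y_i,\beta_i)$-poles $J_i\in H(c)$ such that $t_c^e\,J_1\cdots J_w$ is a product of half twists in $H(c)$, forming a sufficient set, followed by $\he+10$ commutators in $H(c)$.
\end{proposition}
\begin{proof}
Let $Y=(Y_1,\ldots,Y_w)$. By Lemma~\ref{hurwitz}(3), some positive power $U$ of $D$ satisfies $(U,Y)\sim(U,W_{|Y|})$. By Lemma~\ref{hurwitz}(2), we can then choose $j$ and $k\ge7$ so that $E=D^k$ is equivalent to $E'=(W_j,U,Y,U)$. Take
$$
c=(E,D,b),\qquad b=W_N,
$$
and let $L=H(E)\subset H$. All the elements of $L$ chosen below are independent of $N$.

\emph{The twist.} A braid supported between the first seven copies of $D$ and $b$ changes $c$ into $(D^8,b')$, where $b'$ is a constant tuple containing $b$. Since $t_{b'}^e\in t_bP$, Lemma~\ref{rotation} gives
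$$
t_c^e\in t_b\,P\,\cm_{\he+3}\,f_1,\qquad f_1\in L .
$$

\emph{The poles.} Transport from $E$ to $E'$, and regard $(D,b)$ as one cluster. Let $a_i$ be the braid linking $Y_i$ to it. To encircle all the other strands, $Y_i$ must encircle this cluster and then the rest of $E'$. So there is a $(Y_i,\beta_i)$-pole of the form $a_i\ell_i$ with $\ell_i\in L$. Its conjugate
$$
J_i=(\ell_{i-1}\cdots\ell_1)^{-1}a_i\ell_i\,(\ell_{i-1}\cdots\ell_1)
$$
is another such pole, and $J_1\cdots J_w=a_1\cdots a_w\,\ell_w\cdots\ell_1$. Now $a_1\cdots a_w$ links $Y$ to $(D,b)$, so it is the product of the braids linking $Y$ to $D$ and $Y$ to $b$. The first is conjugate into $L$, by a cabled braid exchanging this $D$ with a copy of $D$ in $U$. The second lies in $P\,\cm_1$ by Lemma~\ref{link}. Thus
$$
J_1\cdots J_w\in P\,\cm_2\,f_2,\qquad f_2\in L .
$$

\emph{The relations.} Return to $E$, and apply Lemma~\ref{sufficient}. Let $p_1\in L$ be the product of a sufficient set of half twists for $E$. Let $p_2$ be a product of half twists identifying corresponding generators in the last two copies of $D$. A cabled braid conjugates $p_2$ into $L$. Moving $(p_1p_2)^{-1}$ to the right, we obtain
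\begin{equation}\label{almost}
t_c^e\,J_1\cdots J_w\in p_1p_2\,t_b\,P\,\cm_{\he+6}\,f,\qquad f\in L .
\end{equation}

\emph{The remainder.} By~\eqref{almost}, \eqref{poleclass} and the hypotheses, in $\bA$ we have
$$
\la f\ra=e\,\tau([c])+\lambda\Bigl(\sum[Y_i],[c]\Bigr)+\sum\la\beta_i\ra=0 .
$$
Let $\sigma\in L$ be a half twist inside a block of color $\mu$. For some integer $\kappa$, the class of $\sigma^\kappa f$ vanishes in $\A$. So $\sigma^\kappa f$ is a product of $M$ commutators in $H(D^l)$, for some $M$ and $l\ge k$ independent of $N$. If $N$ is large, Lemma~\ref{hurwitz}(2) gives a braid supported on $(D,b)$ that changes $c$ into a tuple beginning with $M+1$ copies of $D^l$. This braid commutes with $L$. Applying the displacement trick to the cabled braid that shifts these copies, we get $\sigma^\kappa f\in\cm_2$. Increasing $\kappa$ if necessary, we have $f\in\sigma^{-\kappa}P\,\cm_2$ with $\kappa\ge0$.

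Number the strands of $b$ by $r+1,\ldots,n$, so that $t_b=(\sigma_{r+1}\cdots\sigma_{n-1})^N$. Any subsequence of the letters of this word can be moved to the front by conjugating the others. So for $N\ge\kappa+2$,
$$
t_b\in\sigma_{r+1}\,(\sigma_{r+1}\cdots\sigma_{n-1})\,\sigma_{r+1}^\kappa\,P\ \subset\ (\sigma_r\sigma_{r+1}\cdots\sigma_{n-1})\,\sigma^\kappa\,P\,\cm_2 .
$$
Here we used that $\sigma_{r+1}$ is conjugate in $H$ to $\sigma_r$, because $D$ ends in $\mu$, and to $\sigma$, by an exchange of blocks. Substituting in~\eqref{almost} gives
$$
t_c^e\,J_1\cdots J_w\in p_1p_2\,(\sigma_r\cdots\sigma_{n-1})\,P\,\cm_{\he+10}.
$$
The half twists in $p_1p_2\,\sigma_r\cdots\sigma_{n-1}$ form a sufficient set.
\end{proof}

\section{Symplectic surfaces from colored braids}\label{surfacesec}
We first recall how a relation among braids determines a surface; compare~\cite{kulikov-kharlamov}. Let $V$ be a disk bundle of Euler number $e$ over a closed surface $C$ of genus $g$. Remove $w$ disjoint disks from $C$, over which $V$ is trivialized, to get $C^0$. Suppose that $c$ is neutral, and that
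\begin{equation}\label{monodromy}
t_c^e=p\cdot\prod_{i=1}^g[a_i,b_i]\cdot\gamma_1\cdots\gamma_w
\end{equation}
in $H(c)$, with $p$ a given product of half twists in $H(c)$. Taking the factors as monodromies, we obtain a surface in $V|_{C^0}$ that covers $C^0$ with degree $|c|$. It has one branch point, modeled on $v^2=u$, for each half twist, and it is the closed braid $\gamma_i$ over the boundary of the $i$-th disk. (Trivialize $V$ away from one more disk; the change of trivialization there undoes $t_c^e$.) The monodromy fixes $c$, so the coloring extends to a $G$-cover of the complement of the surface. Since $c$ is neutral, this cover is trivialized over the boundary circle bundle.

\subsection{The construction}
By a \emph{configuration} in $(X,\omega)$ we mean connected symplectic surfaces $C_1,\ldots,C_s$, any two of which meet, whose intersections are all positive transverse double points. Write $F=C_s$. For $j<s$, let $c_j$ be a neutral tuple containing $D$ and each of $c_1,\ldots,c_{j-1}$ as clusters, and put $y_j=[c_j]$. We will need two conditions:
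\begin{gather}
\sum_{j<s}(C_j\cdot F)\,y_j\in\Z\zeta,\label{linear}\\
\sum_{j<s}(C_j\cdot C_j)\,\tau(y_j)+\sum_{i<j<s}(C_i\cdot C_j)\,\lambda(y_i,y_j)=0 .\label{quad}
\end{gather}

\begin{proposition}\label{construct}
Suppose that $F\cdot F\ge1$, that $K\cdot F\ge18$, and that~\eqref{linear} and~\eqref{quad} hold. For all large $m$ there is a connected symplectic surface $\Sigma$ in the class $\sum_{j<s}|c_j|\,[C_j]+dm\,[F]$, with an epimorphism $\pi_1(X-\Sigma)\to G$ taking a meridian to $\mu$.
\end{proposition}
\begin{proof}
We attach to each double point $z\in C_i\cap C_j$, $i<j$, a braid $\beta_z\in H(c_i)$ and a $(c_i,\beta_z)$-pole $J_z\in H(c_j)$. For each $j<s$ choose a point $z_j\in C_j\cap F$. At all other double points put $\beta_z=1$. For $j<s$, choose the poles at the intersections of $C_j$ with earlier surfaces arbitrarily, and let
\begin{equation}\label{defect}
\beta_{z_j}=t_{c_j}^{\,C_j\cdot C_j}\prod_zJ_z,
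\end{equation}
the product being over those intersections. By~\eqref{poleclass}, $\sum_j\la\beta_{z_j}\ra$ is the left side of~\eqref{quad}. So Proposition~\ref{factor} applies to the pairs $(c_i,\beta_z)$ at the double points on $F$, with $e=F\cdot F$. It provides $c_s$, with $[c_s]=m\zeta$, and the remaining poles. By adjunction, $F$ has genus at least $e/2+10$.

After a small isotopy~\cite[Lemma 2.3]{gompf:symplectic}, the $C_j$ meet $\omega$-orthogonally. Around $z\in C_i\cap C_j$, $i<j$, choose a small box $\{|u|,|v|\le3\}$ in complex coordinates tamed by $\omega$, with $C_j=\{v=0\}$ and $C_i=\{u=0\}$. Let $C_j^0$ be the part of $C_j$ outside the boxes. Choose tubular neighborhoods that agree with these coordinates near the boxes, and with Darboux coordinates near the points of $F$ that will be branch values.

Equation~\eqref{defect} and Proposition~\ref{factor} are relations of the form~\eqref{monodromy}. They give a surface braided over each $C_j^0$. At $z$, the monodromy is $\beta_z$ on the side of $C_i$ and $J_z^{-1}$ on the side of $C_j$. Represent $\beta_z$ by a loop $\beta(\vartheta)$ of finite subsets of the open unit disk, and let $(c_i,R)\sim c_j$ be the tuple defining $J_z$. We may assume that the braid over $|v|=3$ is $u=\beta(\arg v)$. We may also assume that the braid over $|u|=3$ consists of constant points $r_k$ with $|r_k|<1/10$, colored by $R$, and of the cluster
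$$
v=\frac1u+\frac{\beta(-\arg u)}{u^2},
$$
colored by $c_i$. Indeed, this cluster goes once clockwise around $R$, turns twice clockwise about its own center, and performs $\beta_z^{-1}$.

Scale all the braided surfaces by a small $\varepsilon$ in the normal direction. They are complex near their branch points, and elsewhere they approach coverings of the $C_j^0$ in the $C^1$ topology. So they become symplectic.

It remains to fill in each box. Let $\chi$ be a cutoff function equal to $1$ on $[0,1]$ and to $0$ on $[2,3]$. The \emph{neck} $u=\varepsilon\chi(|v|)/v$ is a symplectic annulus, since it is complex for $|v|\le1$ and $C^1$-close to $C_i$ elsewhere. It misses the disks $v=\varepsilon r_k$. Take these disks, together with the surface
$$
u=\frac{\varepsilon\chi(|v|)}{v}+\delta\,\beta(\arg v).
$$
For $\delta$ small compared with $\varepsilon$, this surface is embedded and $C^1$-close to a covering of the neck, hence symplectic. Over the collars $2\le|v|\le3$ and $2\le|u|\le3$ it consists of graphs tracing out the required braids; in the second collar, $v=\varepsilon/u+\varepsilon\delta\beta/u^2+O(\varepsilon\delta^2)$. Across these collars, dilate the clusters about the neck and remove the error term, so that they match the scaled braided surfaces. The graphs keep $C^1$ norm $O(\varepsilon)$, uniformly in $\delta$, and so remain symplectic.

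The result is a closed embedded symplectic surface $\Sigma$ in the stated class. Let $N$ be the union of the disk bundles $V_j$ of radius $\varepsilon$ over the $C_j^0$ with two tubes in each box: the tube $|v|\le\varepsilon/10$, and a thin tube around the neck. Color the first by $R$ and the second by $c_i$. The resulting $G$-covers agree with those of the $V_j-\Sigma$. They are trivialized along $\partial N$, so they extend trivially over the rest of $X$. This gives the epimorphism. Every component of $\Sigma$ passes over $F^0$, and a sufficient set of half twists connects all the sheets there because $H_1(\pi)=\Z$. So $\Sigma$ is connected.
\end{proof}

\subsection{The knot group}
The set $N$ is isotopic to a regular neighborhood of $\bigcup C_j$. To see this in a box, keep $V_j$ and the first tube fixed, and move the part of the neck outside them through the surfaces $u=t\varepsilon\chi(|v|)/v$, as $t$ goes from $1$ to $0$. Thus $\partial N$ consists of the circle bundles over the $C_j^0$, joined by a thickened torus at each double point. Let $X'$ be the closure of $X-N$. We call the configuration \emph{ample} if $\pi_1(\partial N)\to\pi_1(X')$ is onto.

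\begin{proposition}\label{group}
Suppose in addition that $X$ is simply-connected and that the configuration is ample. Put $y_s=m\zeta$. Then the projection $\pi\to G$ lifts to an epimorphism $f:\pi\to\pi_1(X-\Sigma)$, which kills $\sum_{j\le s}(\alpha\cdot C_j)\,y_j$ for every $\alpha\in H_2(X)$.
\end{proposition}
\begin{proof}
Write $\Pi=\pi_1(X-\Sigma)$, with base point on the boundary of the reference fiber over $F$. A branch point with monodromy $\sigma$ imposes the relation $\sigma\xi=\xi$ on the meridians in this fiber. Since the half twists are sufficient, we obtain a homomorphism $f:\pi\to\Pi$ lifting the projection.

Let $\Phi$ be a regular fiber of some $V_j$, and let $\gamma$ be a path in $\partial N$ from the base point to $\partial\Phi$. There are two homomorphisms $\pi_1(\Phi-\Sigma)\to\Pi$. One is induced by $\gamma$, and the other sends each meridian of color $g$ to $f(x_g)$. Call $\gamma$ \emph{correct} if they agree. The constant path is correct. Correctness is preserved when $\gamma$ is prolonged within the circle bundle over $C_j^0$, since both homomorphisms are invariant under parallel transport of the fiber.

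At a double point of $C_i$ and $C_j$, with $i<j$, the tube around the neck carries a fiber of $V_i$ onto a subdisk of a fiber of $V_j$. So a correct path stays correct on crossing from $C_j$ to $C_i$. In particular, starting from $F$, every fiber can be reached by a correct path. Suppose now that a correct path crosses from $C_i$ to $C_j$. Comparing with a correct path to the same endpoint, we see that the two homomorphisms differ by conjugation by an element of $\Pi$. They agree on the subdisk, whose group has image $f(\pi)$ because $c_i$ contains $D$. So this element centralizes $f(\pi)$, and the path is again correct.

Consequently all loops in $\partial N$ are correct. By ampleness, the image $\Gamma$ of $\pi_1(X')$ in $\Pi$ centralizes $f(\pi)$. Apart from the fibers through branch points, each piece of $N-\Sigma$ is a bundle of punctured disks over a surface with boundary, with a section in $X'$. Hence $\Pi$ is generated by $\Gamma$ and the fiber groups, that is, $\Pi=\Gamma\cdot f(\pi)$.

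The meridian of $C_j$ in $X'$ maps to $f(y_j)$, which is therefore central in $\Pi$. Since $X$ is simply-connected, these meridians normally generate $\pi_1(X')$. So $\Gamma$ is the abelian group generated by the $f(y_j)$, and $f$ is onto. Finally, a surface representing $\alpha$ shows that the sum of the meridians with coefficients $\alpha\cdot C_j$ vanishes in $H_1(X')$, and hence in $\Gamma$.
\end{proof}

\section{Surfaces with prescribed knot group}\label{mainsec}
Ample configurations are supplied by Donaldson's technique. We identify homology and cohomology classes by Poincar\'e duality.

\begin{lemma}\label{donaldson}
Let $\omega'$ be a symplectic form representing an integral class $a$, with a compatible almost complex structure $J$ tamed by $\omega$. Let $v_1,\ldots,v_s$ be integral classes. For all large $k$ there is an ample configuration in $(X,\omega)$ with $[C_j]=ka+v_j$.
\end{lemma}
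\begin{proof}
Let $\mathcal L$ be a line bundle with Chern class $a$ and curvature $-2\pi i\omega'$, and use the metric $k\omega'(\cdot,J\cdot)$. For a fixed Hermitian bundle $\mathcal E$, a sequence of sections $s$ of $\mathcal E\otimes\mathcal L^k$ is \emph{asymptotically holomorphic} if it is bounded in $C^2$ and $\bar\partial s$ is $O(k^{-1/2})$ in $C^1$. It is \emph{$\eta$-transverse} if $\nabla s$ has a right inverse of norm at most $1/\eta$ wherever $|s|\le\eta$. Auroux~\cite[Theorem 2]{auroux} shows that any asymptotically holomorphic sequence can be made $\eta$-transverse for large $k$, with $\eta>0$ independent of $k$, by an arbitrarily $C^1$-small asymptotically holomorphic perturbation.

Let $\mathcal E_j$ be a line bundle with Chern class $v_j$. Transversality survives small perturbations, so we may apply this theorem in turn to all sums of one, two or three of the $\mathcal E_j$. We get sections $s_j$ such that every collection of at most three of them is $\eta$-transverse. For large $k$, their zero sets $C_j$ are $\omega$-symplectic, any two of them meet, and they have only positive transverse double points.

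Consider $\phi=-\sum\log|s_j|^2$ on the complement of $\bigcup C_j$. At a critical point,
$$
\Bigl|\sum\partial s_j/s_j\Bigr|=\Bigl|\sum\bar\partial s_j/s_j\Bigr|=O(k^{-1/2}/\nu),\qquad\nu=\min_j|s_j| .
$$
At most two of the $|s_j|$ are smaller than $\eta/2$. If any are, transversality shows that their terms on the left have a sum of norm at least $\eta/2\nu$, while the other terms are $O(1)$. So $\nu$ is bounded below on the critical set, independently of $k$.

Where $\nu$ is bounded below, the complex Hessian of $\phi$ is given by the curvature up to an error $O(k^{-1/2})$, so it is positive; this is the computation in~\cite[Proposition 39]{donaldson}. After a small perturbation, $\phi$ is therefore a proper Morse function with critical points of index at most $2$. Hence the complement of $\bigcup C_j$ is obtained from $\{\phi\ge T\}$, for large $T$, by attaching cells of dimension at least $2$. This gives ampleness. The same argument applied to a single $s_j$ shows that $C_j$ is connected.
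\end{proof}

\begin{theorem}\label{main}
Let $(X,\omega)$ be a closed simply-connected symplectic $4$-manifold with $K\cdot[\omega]>0$. Let $G$ be a finitely presented group, normally generated by an element $\mu$ of finite order, such that $H_2(G)$ is generated by fewer than $\min(b^+(X),b^-(X))$ elements. Then $(X,\omega)$ contains a connected symplectic surface $\Sigma$ of positive self-intersection with $\pi_1(X-\Sigma)\cong G$, a meridian corresponding to $\mu$.
\end{theorem}
\begin{proof}
The group $Z$ has generators $z_1,\ldots,z_r$ with $r\le\min(b^+,b^-)$. After an invertible integral change of generators, we may assume that $\zeta=qz_1$ with $q\ge1$. Then $q^2\tau(z_1)=0$.

\emph{Choice of classes.} Let $\mathcal U\subset H^2(X;\R)$ be a small open cone around $[\omega]$. Each of its classes has positive product with $K$, and is represented by a symplectic form with a compatible almost complex structure tamed by $\omega$.

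The indefinite unimodular lattice $\Lambda=H_2(X)$ contains an isotropic sublattice of rank $\min(b^+,b^-)$. The real space $[\omega]^\perp$ contains an isotropic subspace of dimension $r-1$. By Witt's theorem, this subspace is the image of a rational one under a real isometry. Write that isometry as a product of reflections, and approximate these by rational reflections. We obtain a primitive isotropic sublattice $I\subset\Lambda$, with basis $v_2,\ldots,v_r$, such that $I^\perp$ meets $\mathcal U$. The lattice $\Lambda'=I^\perp/I$ is unimodular and still indefinite.

Take $v\in I^\perp$ whose image in $\Lambda'$ is primitive and isotropic. Add to it $q^2$ times a large element of $I^\perp\cap\mathcal U$, to get $v'\in\mathcal U$. Then $q^2$ divides $v'\cdot v'$, and the divisibility of $v'$ in $\Lambda'$ is prime to $q$. So in $\Lambda'$ the class $v'$ is a multiple of a primitive class, represented by some $v_1\in I^\perp$, with $q^2\mid v_1\cdot v_1$. Choose $a\in I^\perp$ such that $v_1,a$ are part of a basis of $\Lambda'$. Adding a large multiple of $v'$, we may assume that $a\in\mathcal U$.

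Let $k$ be a large multiple of $q$, and let $s=r+2$. Lemma~\ref{donaldson} gives an ample configuration with
$$
[C_j]=ka+v_j\quad(j\le r),\qquad[C_{r+1}]=[F]=ka,
$$
and $K\cdot F\ge18$.

\emph{Choice of tuples.} Using Lemma~\ref{hurwitz}(4), choose $c_1,\ldots,c_{r+1}$ in succession, each containing $D$ and its predecessors, with products
$$
y_j=z_j+n_j\zeta\quad(j\le r),\qquad y_{r+1}=n_{r+1}\zeta-(y_1+\cdots+y_r).
$$
Here the $n_j$ are large integers, and we take $n_1$ divisible by $k$. In $\Lambda\otimes Z$,
$$
\sum_{j<s}[C_j]\otimes y_j=u_1\otimes z_1+\cdots+u_r\otimes z_r,
$$
where $u_l=v_l$ for $l\ge2$ and
$$
u_1\equiv(1+qn_1)\,v_1+qkn_{r+1}\,a\pmod I .
$$
The sum in~\eqref{linear} is $k(u_1\cdot a)z_1$, which lies in $\Z\zeta$ because $q\mid k$. Expanding by Lemma~\ref{quadratic}, the left side of~\eqref{quad} is
$$
\sum_l(u_l\cdot u_l)\,\tau(z_l)+\sum_{l<l'}(u_l\cdot u_{l'})\,\lambda(z_l,z_{l'})=(u_1\cdot u_1)\,\tau(z_1).
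$$
This vanishes, because $q^2$ divides $u_1\cdot u_1$. So Proposition~\ref{construct} gives a surface $\Sigma$ for every large $m$, and clearly $\Sigma\cdot\Sigma>0$.

\emph{The group.} Adding the term $[F]\otimes m\zeta$ replaces $u_1$ by
$$
u_1'\equiv(1+qn_1)\,v_1+qk(n_{r+1}+m)\,a\pmod I .
$$
The integer $1+qn_1$ is prime to $qk$. Choose $m$ so that it is also prime to $n_{r+1}+m$. Then $u_1'$ is primitive in $\Lambda'$, and $u_1',v_2,\ldots,v_r$ are part of a basis of $\Lambda$. By unimodularity, the elements $\sum_{j\le s}(\alpha\cdot C_j)y_j$, for $\alpha\in\Lambda$, include all of $z_1,\ldots,z_r$. Thus the epimorphism $f$ of Proposition~\ref{group} kills $Z$. It induces an epimorphism $G\to\pi_1(X-\Sigma)$ whose composition with $\pi_1(X-\Sigma)\to G$ is the identity, so both are isomorphisms.
\end{proof}

A closed symplectic $4$-manifold with $K\cdot[\omega]<0$ is a possibly blown-up rational or ruled surface~\cite{liu}. If $K\cdot[\omega]=0$ and $K$ is not torsion, a small change of $\omega$ makes the product negative. So the hypothesis on $K$ holds for every symplectic form with $K\ne0$ on a simply-connected manifold that is not rational. It also holds for suitable forms on $\CP^2$ blown up at ten or more points~\cite{biran}. Here are some groups to which the theorem applies.
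\begin{enumerate}
\item If $H_2(G)=0$, we need only that $X$ be indefinite. This covers the dihedral groups $D_{2p}$ with $p$ odd and the group $Q_8\rtimes\Z/3$, which were realized by smooth surfaces in~\cite{kim-ruberman} using twisted rim surgery.
\item The Schur multiplier of a finite simple group has at most two generators. So all finite simple groups occur once $b^\pm\ge3$, for instance in any smooth surface of degree at least $5$ in $\CP^3$.
\item There is a finitely presented acyclic group $S$ containing every finitely presented group~\cite{bdm}. The group $G=(S\times S)\rtimes\Z/2$ is normally generated by the involution exchanging the factors, and $H_2(G)=0$. So each indefinite $X$ as in the theorem contains a single symplectic surface whose knot group contains every finitely presented group.
\end{enumerate}

Neither hypothesis on $G$ can simply be dropped. The map $H_2(X-\Sigma)\to H_2(G)$ is onto, and rim tori map to torsion classes when the meridian has finite order. So $H_2(G)$ must have rank less than $b_2(X)$. Also, if $\Sigma\cdot\Sigma\ne0$, then a non-zero power of the meridian is a product of commutators in its centralizer. This rules out, for instance, non-trivial torsion-free hyperbolic groups.

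Suppose now that $[\omega]$ is integral, and fix an integral lift of it. A symplectic surface dual to a multiple of $[\omega]$ is called a \emph{hyperplane section}. Its exterior is a Liouville domain, which is Weinstein for the sections produced by Donaldson's construction~\cite{giroux}.

\begin{theorem}\label{hyperplane}
Let $(X,\omega)$ be a closed connected symplectic $4$-manifold with $[\omega]$ integral and $K\cdot[\omega]>0$, and let $G$ be any finitely presented group satisfying~\eqref{Td}. For every sufficiently large multiple $n$ of $d$, there is a connected symplectic surface $\Sigma$ dual to $n[\omega]$ with an epimorphism $\pi_1(X-\Sigma)\to G$. If $X$ is simply-connected, the kernel is central. If $G$ is not abelian, the exterior of $\Sigma$ is not diffeomorphic to a Weinstein domain.
\end{theorem}
\begin{proof}
Take an ample configuration with $[C_1]=(k+1)[\omega]$ and $[F]=k[\omega]$, for a fixed large $k$. Let $c_1=(D,W_{dj})$. Then $y_1\in\Z\zeta$, so~\eqref{linear} and~\eqref{quad} hold. Proposition~\ref{construct} gives surfaces with $n=(|D|+dj)(k+1)+dmk$. Letting $j=1,\ldots,k$ and taking $m$ large, we obtain all large multiples of $d$. If $X$ is simply-connected, then the kernel is $f(Z)$ by Proposition~\ref{group}, and so is central.

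A Weinstein domain of dimension $4$ has no handles of index greater than $2$, so its fundamental group is generated by that of its boundary. The meridian is central in the fundamental group of the boundary of the exterior. If the exterior were Weinstein, then $\mu$ would be central in $G$, and $G$ would be cyclic.
\end{proof}

We end by showing that the sign of the canonical class cannot be ignored. The argument is the covering space argument of~\cite{nori}, with Seiberg--Witten theory in place of the Hodge index theorem.

\begin{proposition}\label{rigid}
Let $\Sigma$ be a connected symplectic surface in a closed simply-connected symplectic $4$-manifold, with $\Sigma\cdot\Sigma>0$ and $K\cdot\Sigma<0$. Then every finite quotient of its knot group is cyclic.
\end{proposition}
\begin{proof}
Let $\Gamma$ be a finite quotient, and let $\Gamma_0\subset\Gamma$ be the image of the peripheral subgroup. The branched cover $\tilde X$ corresponding to $\Gamma_0$ is symplectic~\cite{gompf:aspherical}. A neighborhood of $\Sigma$ lifts to it diffeomorphically. So $\tilde X$ contains a surface of genus $g(\Sigma)$ whose self-intersection is positive and exceeds $2g(\Sigma)-2$. By Taubes' non-vanishing theorem~\cite{taubes} and the adjunction inequality~\cite[Theorem 2.4.8]{gompf-stipsicz}, a symplectic manifold with $b^+>1$ contains no such surface. Hence $b^+(\tilde X)=1$.

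The components of the preimage of $\Sigma$ are disjoint and have positive self-intersection, so there is only one, and the cover has degree one. Thus $\Gamma=\Gamma_0$. The meridian is then central in $\Gamma$, and since it normally generates, $\Gamma$ is cyclic.
\end{proof}

In particular, Theorem~\ref{hyperplane} fails for every simply-connected $X$ with $K\cdot[\omega]<0$. Our construction does not reach the borderline case $K=0$, such as the K3 surface, because of the ten extra commutators in Proposition~\ref{factor}.

\end{document}
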